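\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\calf}{\mathcal{F}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mC}{\mathcal{C}}
\DeclareMathOperator{\KG}{KG}

\title[An elementary Lov\'asz-Kneser theorem for triangulations]{An elementary proof of the Lov\'asz-Kneser theorem for triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove by a short induction, with no topology or polytope theory, that the Kneser graph of triangulations of a convex $n$-gon needs exactly $n-2$ colors.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
The \emph{Kneser graph} $\KG(\calf)$ of a finite family of sets $\calf$ has vertex set $\calf$, with two distinct members adjacent when they are disjoint. For the $k$-subsets of an $n$-set with $n \geq 2k$, Lov\'asz \cite{Lovasz} used the Borsuk-Ulam theorem to show that the chromatic number is $n-2k+2$, as Kneser had conjectured. Shorter topological proofs are due to B\'ar\'any \cite{Barany} and Greene \cite{Greene}, and Matou\v{s}ek \cite{Matousek} gave a proof through Tucker's lemma.

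This paper concerns the analogous result for triangulations. Label the vertices of a convex $n$-gon $1, \ldots, n$ in cyclic order, and let $\mT_n$ be the family of its triangulations, each regarded as a set of $n-3$ diagonals. We give a new proof of the following theorem of Molnar, Pohoata, Zheng, and Zhu.

\begin{thm}[{\cite[Thm.~1.1]{MPZZ}}] \label{thm:main}
If $n \geq 3$, then $\chi(\KG(\mT_n)) = n-2$.
\end{thm}

The upper bound is obtained as in \cite{MPZZ}. In a triangulation $T \in \mT_n$, the side $\{1,n\}$ lies in exactly one triangle. Call the third vertex of this triangle the \emph{apex} $a(T) \in \{2, \ldots, n-1\}$. When $n \geq 4$, at least one side of the triangle is a diagonal, so for $T, U \in \mT_n$ we have
\begin{equation} \label{eq:apex}
T \cap U = \emptyset \quad\Longrightarrow\quad a(T) \neq a(U).
\end{equation}
Thus $a$ is a proper coloring with $n-2$ colors.

For the lower bound, the authors of \cite{MPZZ} realize the associahedron as a secondary polytope \cite{GKZ} and verify, in two different ways, a positivity condition on its facet normals. They then apply the Farkas lemma and finish, as B\'ar\'any did, with the Lyusternik-Schnirelmann theorem. We know of no other proof in the literature.

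We show directly that adding a vertex to the polygon forces an additional color. The argument is the recoloring that Mycielski \cite{Mycielski} used to construct triangle-free graphs of large chromatic number. We apply it to two ways of extending a triangulation to the larger polygon. These extensions and their disjointness already appear in the proof of \cite[Prop.~5.2]{MPZZ}, where they serve to find triangles in $\KG(\mT_n)$. What is new here is the observation that, together with one more triangulation, they form Mycielski's construction. A related use of that construction is due to Kaiser and Stehl\'ik \cite{KS}, for a graph whose vertices are the individual diagonals of a polygon.

\subsection*{Stability results}
A graph is \emph{color-critical} if the removal of any vertex lowers its chromatic number. Schrijver \cite{Schrijver} found color-critical induced subgraphs of the classical Kneser graphs with the full chromatic number. For triangulations, \cite[Thm.~1.2]{MPZZ} gives an $(n-2)$-chromatic induced subgraph with $\Theta((2.618\ldots)^n)$ vertices, which is in general not color-critical. Our induction produces a smaller one that is.

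\begin{thm} \label{thm:crit}
For each $n \geq 4$ there is a family $\mC_n \subseteq \mT_n$ of size $3 \cdot 2^{n-4} - 1$ such that $\KG(\mC_n)$ has chromatic number $n-2$ and is color-critical and triangle-free.
\end{thm}

It also gives a short proof of the other stability result of \cite{MPZZ}. A triangulation is a \emph{star} if some vertex lies on all of its diagonals.

\begin{thm}[{\cite[Thm.~1.3]{MPZZ}}] \label{thm:star}
Let $n \geq 3$. Removing a triangulation $T$ from $\KG(\mT_n)$ lowers the chromatic number exactly when $T$ is a star.
\end{thm}

\subsection*{Outline}
Section~\ref{sec:mainproof} proves Theorem~\ref{thm:main}, using nothing beyond \eqref{eq:apex}. Section~\ref{sec:stab} derives Theorems~\ref{thm:crit} and~\ref{thm:star}, and Section~\ref{sec:final} records two questions.

\section{Proof of Theorem \ref{thm:main}} \label{sec:mainproof}
\subsection{Adding a vertex}
Let $n \geq 4$, and form an $(n+1)$-gon by attaching a triangle $\{1, n, n+1\}$ to the side $\{1,n\}$ of the $n$-gon. The diagonals of any $T \in \mT_n$ cut the new polygon into triangles and one quadrilateral, with vertices $1, a(T), n, n+1$. The two diagonals of this quadrilateral give two members of $\mT_{n+1}$,
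\[T^0 = T \cup \bigl\{\{1,n\}\bigr\} \qquad\text{and}\qquad T^1 = T \cup \bigl\{\{a(T), n+1\}\bigr\}.\]
Let $S \in \mT_{n+1}$ be the star consisting of all diagonals at $n+1$. See Figure~\ref{fig:ext}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,line join=round]
\foreach \pre/\sh/\lab in {a/0/{T^0}, b/3.2/{T^1}, c/6.4/{S}} {
  \begin{scope}[xshift=\sh cm]
  \foreach \vtx in {1,...,7} {
    \coordinate (\pre\vtx) at ({90+360*\vtx/7}:1);
    \node[font=\footnotesize] at ({90+360*\vtx/7}:1.2) {$\vtx$};
  }
  \node at (0,-1.5) {$\lab$};
  \end{scope}
}
\foreach \pre in {a,b} {
  \fill[black!10] (\pre1)--(\pre3)--(\pre6)--(\pre7)--cycle;
  \draw[thick] (\pre1)--(\pre3)--(\pre6)--(\pre4);
}
\draw[very thick,red,dashed] (a1)--(a6) (b3)--(b7);
\foreach \vtx in {2,...,5} {\draw[thick] (c7)--(c\vtx);}
\foreach \pre in {a,b,c} {
  \draw (\pre1)--(\pre2)--(\pre3)--(\pre4)--(\pre5)--(\pre6)--(\pre7)--cycle;
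}
\end{tikzpicture}
\caption{The two extensions of a triangulation $T \in \mT_6$ with apex $3$, and the star $S$. The added diagonals are dashed.} \label{fig:ext}
\end{figure}

\begin{lem} \label{lem:ext}
Let $n \geq 4$ and $T, U \in \mT_n$.
\begin{enumerate}
\item[(i)] $T^0$ is disjoint from $S$.
\item[(ii)] If $T$ and $U$ are disjoint, then $T^1$ is disjoint from both $U^0$ and $U^1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) holds because $T^0$ has no diagonal at $n+1$. In (ii), the added diagonals $\{a(T), n+1\}$, $\{1,n\}$, and $\{a(U), n+1\}$ are distinct by \eqref{eq:apex}. None of them is a diagonal of the $n$-gon, so none lies in $T$ or $U$.
\end{proof}

\subsection{Removing a color} \label{sec:recolor}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $\KG(\mT_3)$ is a single vertex and $\KG(\mT_4)$ is a single edge. Since \eqref{eq:apex} gives the upper bound, it suffices by induction to turn a proper $k$-coloring $c$ of $\KG(\mT_{n+1})$, where $n \geq 4$, into a proper $(k-1)$-coloring of $\KG(\mT_n)$.

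Call the color of $S$ red, and for $T \in \mT_n$ set
\[c'(T) = \begin{cases} c(T^1) & \text{if $T^1$ is not red,} \\ c(T^0) & \text{if $T^1$ is red.} \end{cases}\]
By Lemma~\ref{lem:ext}(i), no $T^0$ is red, so $c'$ uses at most $k-1$ colors. Now let $T, U \in \mT_n$ be disjoint. By Lemma~\ref{lem:ext}(ii), $T^1$ and $U^1$ are not both red, so by symmetry we may assume that $c'(T) = c(T^1)$. By Lemma~\ref{lem:ext}(ii) again, this color differs from both $c(U^0)$ and $c(U^1)$, and hence from $c'(U)$. Thus $c'$ is proper.
\end{proof}

\section{Stability Results} \label{sec:stab}
\subsection{Mycielski's construction}
The \emph{Mycielskian} $\mu(G)$ of a graph $G$ has two vertices $v^0, v^1$ for each vertex $v$ of $G$, and one further vertex $s$. Its edges are $sv^0$ for every vertex $v$, and $u^1v^1$, $u^1v^0$, $u^0v^1$ for every edge $uv$ of $G$. The following facts about this construction of \cite{Mycielski} are classical; we include the proof for completeness.

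\begin{prop} \label{prop:myc}
If $G$ is color-critical and triangle-free with $\chi(G) = k \geq 2$, then $\mu(G)$ is color-critical and triangle-free with $\chi(\mu(G)) = k+1$.
\end{prop}
\begin{proof}
The neighbors of $s$ are pairwise nonadjacent, and a triangle avoiding $s$ would project to a triangle of $G$. So $\mu(G)$ is triangle-free. The recoloring of Section~\ref{sec:recolor}, with $s$ in place of $S$, shows that $\chi(\mu(G)) \geq k+1$. It remains to color $\mu(G)$ with $k$ colors after any one vertex is removed, which also shows that $\chi(\mu(G)) \leq k+1$.

If $s$ is removed, give $u^0$ and $u^1$ the color of $u$ in a proper $k$-coloring of $G$. If $v^0$ or $v^1$ is removed, take a proper coloring $c$ of $G - v$ with colors $1, \ldots, k-1$, and give $u^1$ the color $c(u)$ for each $u \neq v$. When $v^0$ is removed, also give $u^0$ the color $c(u)$ for each $u \neq v$, and give $v^1$ and $s$ the color $k$. When $v^1$ is removed, give every neighbor of $s$ the color $k$, and give $s$ the color $1$.
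\end{proof}

For $n \geq 4$ and $\calf \subseteq \mT_n$, write
\[\calf^+ = \{T^0 : T \in \calf\} \cup \{T^1 : T \in \calf\} \cup \{S\} \subseteq \mT_{n+1}.\]

\begin{lem} \label{lem:induced}
$\KG(\calf^+)$ is isomorphic to $\mu(\KG(\calf))$.
\end{lem}
\begin{proof}
The triangulations $T^0$, $T^1$, and $S$ have respectively $0$, $1$, and $n-2 \geq 2$ diagonals at $n+1$, and each of $T^0$ and $T^1$ determines $T$. So the $2|\calf|+1$ listed triangulations are distinct. By Lemma~\ref{lem:ext}, all edges of the Mycielskian are present, with $S$ in the role of $s$.

There are no other edges. Indeed, $T^0$ and $U^0$ share $\{1,n\}$, while $T^1$ and $S$ share $\{a(T), n+1\}$. Finally, if $T$ and $U$ share a diagonal, as they do when $T = U$, then so do any extensions of them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
Set $\mC_4 = \mT_4$ and $\mC_{n+1} = \mC_n^+$. Since $|\mC_4| = 2$ and $|\mC_{n+1}| = 2|\mC_n| + 1$, we have $|\mC_n| = 3 \cdot 2^{n-4} - 1$. The graph $\KG(\mC_4)$ is a single edge, which is color-critical and triangle-free with chromatic number $2$. The theorem follows by induction from Lemma~\ref{lem:induced} and Proposition~\ref{prop:myc}. \qed

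\medskip
For example, $\KG(\mC_5) = \KG(\mT_5)$ is a $5$-cycle. The family $\mC_6$ contains $11$ of the $14$ triangulations of a hexagon, and $\KG(\mC_6)$ is the Gr\"otzsch graph.

\subsection{Proof of Theorem \ref{thm:star}}
For $n = 3$ the only triangulation is a star and the claim is trivial, so let $n \geq 4$.

Suppose that $T$ is not a star, so that $n \geq 6$. The dual tree of $T$ has $n-2 \geq 3$ nodes, so some triangle of $T$ has two diagonals among its sides. Rotate the polygon so that their common endpoint is $n$. Then $T$ has at least $2$ diagonals at $n$, and fewer than $n-3$ because it is not a star. Every member of $\mC_n = \mC_{n-1}^+$ has $0$, $1$, or $n-3$ diagonals at $n$. Hence $\mC_n \subseteq \mT_n \setminus \{T\}$, and the chromatic number is still $n-2$.

Suppose instead that $T$ is a star, say at $n$. We use the coloring from \cite[Sect.~3.3]{MPZZ}. Any other triangulation $U$ has a diagonal $\{i,j\}$ with $i < j < n$; choose one with $j-i$ minimal. It is a side of a triangle $\{i,m,j\}$ of $U$ with $i < m < j$, and minimality forces $m = i+1$ and $j = i+2$. Coloring $U$ by $i \in \{1, \ldots, n-3\}$ therefore gives a proper $(n-3)$-coloring of $\KG(\mT_n \setminus \{T\})$. \qed

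\section{Concluding Remarks and Open Problems} \label{sec:final}
\subsection{Smallest subfamilies}
By Theorem~\ref{thm:crit}, the family $\mC_n$ is minimal under inclusion among subfamilies of $\mT_n$ whose Kneser graph needs $n-2$ colors. We do not know whether it has minimum size, or whether every such subfamily must be exponentially large.

\subsection{Kneser hypergraphs}
It is conjectured in \cite[Sect.~5.3]{MPZZ} that, for fixed $r$ and large $n$, exactly $\lceil (n-r)/(r-1) \rceil$ colors are needed to color $\mT_n$ so that no $r$ pairwise disjoint triangulations have the same color. Our induction does not extend directly to $r \geq 3$. It relies on the color of a star, and a star is never one of three pairwise disjoint triangulations \cite[Prop.~5.2]{MPZZ}. It would be interesting to find a family of triangulations that can take over its role.

\end{document}
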